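\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ch}{\mathsf{Ch}}

\title{Gaussian splitting of $\RCD(K,\infty)$-spaces\\ via the log-Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

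\begin{document}

\maketitle

\begin{abstract}
Gigli, Ketterer, Kuwada and Ohta proved that an $\RCD(K,\infty)$-space with $K>0$
splits off a $k$-dimensional Gaussian space
if $K$ is an eigenvalue of multiplicity $k$ of minus the Laplacian.
We give a short proof of this theorem.
Equality in Talagrand's inequality provides the translations of the Gaussian factor,
and equality in the log-Harnack inequality gives the Pythagorean formula for the distance.
The proof uses neither Hessians nor flows of vector fields,
and it treats all $k$ directions at once.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sc:intro}

The \emph{Riemannian curvature-dimension condition} $\RCD(K,\infty)$
of Ambrosio--Gigli--Savar\'e \cite{AGS2} extends the bound ``Ricci curvature $\ge K$''
to metric measure spaces, with no restriction on the dimension.
Many sharp inequalities of Riemannian geometry remain true under this condition,
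and one would like to understand their equality cases.
When the dimension is bounded, Gigli's splitting theorem \cite{Gi}
and Ketterer's version of Obata's theorem \cite{Ke} are basic results of this kind.
This article concerns the equality case of the spectral gap in the dimension-free setting.

Let $(X,d,\fm)$ be an $\RCD(K,\infty)$-space with $K>0$.
As usual, $\fm$ is understood to have full support.
The spectrum of $-\Delta$ is discrete (\cite[Proposition~6.7]{GMS}),
and we list the eigenvalues with multiplicity as
$0=\lambda_0<\lambda_1 \le \lambda_2 \le \cdots$.
The Poincar\'e inequality says that $\lambda_1 \ge K$,
with equality for Gaussian spaces.
We shall prove the following converse,
which is due to Gigli--Ketterer--Kuwada--Ohta \cite[Theorem~1.1]{GKKO}.

\begin{theorem}\label{th:main}
Suppose that an $\RCD(K,\infty)$-space $(X,d,\fm)$ with $K>0$ satisfies
$\lambda_1=\cdots=\lambda_k=K$.
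Then there are an $\RCD(K,\infty)$-space $(Y,d_Y,\fm_Y)$
and a map $\Phi:X \lra Y \times \R^k$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\Phi$ is an isometry from $(X,d)$ onto the $L^2$-product of $(Y,d_Y)$
and the Euclidean space $(\R^k,|\cdot|)$.
\item $\Phi_* \fm=\fm_Y \times \e^{-K|x|^2/2}\,dx^1 \cdots dx^k$.
\end{enumerate}
\end{theorem}

For weighted Riemannian manifolds this is a theorem of Cheng--Zhou \cite{CZ}.
There the Bochner formula shows that an eigenfunction has vanishing Hessian,
and its gradient flow splits the manifold.
The proof in \cite{GKKO} carries out this plan in the nonsmooth setting.
It deduces from the improved Bochner inequality that the lift of the eigenfunction
to the Wasserstein space is affine,
constructs the gradient flow by the theory of regular Lagrangian flows \cite{AT},
and identifies the distance by comparing Sobolev spaces as in \cite{Gi}.
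The later treatments known to us also pass through the Hessian and the flow.
These include Han's splitting theorem \cite[Theorem~4.1]{Ha1},
his rigidity results for functional inequalities \cite{Ha2},
and the finite-dimensional splitting principle of Gigli--Marconi \cite{GM}.
Z.~Li \cite{LiZ} studied equality in the Wasserstein contraction of heat kernels,
and for $K>0$ reduced the splitting to \cite{Ha2}.

Our proof takes a different route.
Let $K=1$ and $\fm(X)=1$, and collect $k$ orthonormal eigenfunctions into a map $u:X \lra \R^k$.
This map is $1$-Lipschitz, so that
\[ Q(x,z):=d^2(x,z)-|u(x)-u(z)|^2 \ge 0. \]
We want to show that $Q$ is the squared distance of the other factor.
Two observations suffice.
The first is that $\e^{a \cdot u-|a|^2/2}\fm$ attains equality in Talagrand's inequality.
Hence the optimal transport from $\fm$ to this measure
moves almost every $x$ to a point $x'$ with $u(x')=u(x)+a$ and $Q(x,x')=0$.
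The second, which is the main point, is that
\begin{equation}\label{eq:key}
Q(x,x')=0 \quad \Longrightarrow \quad Q(x',z)=Q(x,z) \quad \text{for all}\ z \in X.
\end{equation}
Indeed, such a pair attains equality in the log-Harnack inequality.
This forces the heat kernel from $x'$ to be the heat kernel from $x$
multiplied by the exponential of an affine function of $u$,
as in the Cameron--Martin formula for Gaussian measures.
Letting the time go to $0$ then gives \eqref{eq:key}.

No result of \cite{GKKO} is used.
The facts we quote are stated in Section~\ref{sc:prel}.
They hold on every $\RCD(1,\infty)$-space, and none of them concerns an equality case.
Some of our auxiliary steps are known.
The constancy of the length of the gradient of an eigenfunction is in \cite[Proposition~3.2]{GKKO},
and its Gaussian distribution was studied quantitatively by Bertrand--Fathi \cite{BF}.
Exponentials of eigenfunctions are the familiar extremals of the log-Sobolev inequality (see \cite{Ha2}),
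and optimal transport was applied to the Euclidean case of Theorem~\ref{th:main}
by De~Philippis--Figalli \cite{DF}.
Our way of passing from an exponential estimate to a distance estimate
is that of Bobkov--G\"otze \cite{BG}.
What we believe to be new is the proof of \eqref{eq:key}
and its combination with Talagrand's inequality.

After the preliminaries, the proof is given in four steps.
Sections~\ref{sc:trans} and \ref{sc:heat} establish the two observations above.
Section~\ref{sc:isom} deduces the splitting of the distance and the measure,
and Section~\ref{sc:final} verifies the curvature condition on $Y$.

\section{Preliminaries for $\RCD$-spaces}\label{sc:prel}

\subsection{$\CD(K,\infty)$-spaces}\label{ssc:CD}

Throughout, $(X,d)$ is a complete, separable geodesic space,
and $\fm$ is a Borel measure with full support which is finite on bounded sets.
We write $\cP^2(X)$ for the set of Borel probability measures with finite second moment,
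and $W_2$ for the $L^2$-Wasserstein distance.
The infimum defining $W_2$ is attained by an optimal coupling (\cite[Theorem~4.1]{Vi}).
The \emph{relative entropy} is $\Ent_{\fm}(\mu):=\int_X \rho \log \rho \,d\fm$ if $\mu=\rho\fm$,
and $\Ent_{\fm}(\mu):=\infty$ if $\mu$ is not absolutely continuous.

\begin{definition}[Curvature-dimension condition, \cite{St,LV}]
The space $(X,d,\fm)$ satisfies $\CD(K,\infty)$ if any $\mu_0,\mu_1 \in \cP^2(X)$
are joined by a $W_2$-geodesic $(\mu_t)_{t \in [0,1]}$ along which
\begin{equation}\label{eq:CD}
\Ent_{\fm}(\mu_t) \le (1-t)\Ent_{\fm}(\mu_0)+t\Ent_{\fm}(\mu_1)
 -\frac{K}{2}t(1-t)W_2^2(\mu_0,\mu_1).
\end{equation}
\end{definition}

If $K>0$, then $\fm$ has Gaussian tails (\cite[Theorem~4.26]{St}).
In particular, its mass and all its moments are finite.
Passing to $(X,\sqrt{K}d,\fm(X)^{-1}\fm)$ divides both the curvature bound
and the eigenvalues by $K$.
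We therefore assume
\[ K=1, \qquad \fm(X)=1 \]
until we undo this scaling in Section~\ref{sc:final}.
We then have \emph{Talagrand's inequality} (\cite{Ta,OV,LV})
\begin{equation}\label{eq:Tal}
W_2^2(\fm,\mu) \le 2\Ent_{\fm}(\mu), \qquad \mu \in \cP^2(X).
\end{equation}
To see it, take $(\mu_0,\mu_1)=(\fm,\mu)$ in \eqref{eq:CD},
use $\Ent_{\fm}(\mu_t) \ge 0$, divide by $t$ and let $t \downarrow 0$.

For a Lipschitz function $f$, let $\Lip(f)$ be its Lipschitz constant and put
$|\nabla^L f|(x):=\limsup_{y \to x}|f(y)-f(x)|/d(x,y)$ (which is $0$ at isolated points).
The \emph{Cheeger energy} of $f \in L^2(X)$ is
\[ \Ch_X(f):=\inf \bigg\{ \liminf_{n \to \infty} \frac{1}{2}\int_X |\nabla^L f_n|^2 \,d\fm
 \,\bigg|\, f_n\ \text{Lipschitz},\ f_n \to f\ \text{in}\ L^2(X) \bigg\}. \]
On $W^{1,2}(X):=\{\Ch_X<\infty\}$ it is represented as
$\Ch_X(f)=\frac{1}{2}\int_X |\nabla f|^2 \,d\fm$ by the minimal weak upper gradient $|\nabla f|$.
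For Lipschitz $f$ we have $|\nabla f| \le \Lip(f)$ almost everywhere (see \cite{AGS1}).

\subsection{$\RCD(K,\infty)$-spaces}\label{ssc:RCD}

\begin{definition}[Riemannian curvature-dimension condition, \cite{AGS2}]
A $\CD(K,\infty)$-space satisfies $\RCD(K,\infty)$ if $\Ch_X$ obeys the parallelogram law.
\end{definition}

From now on $(X,d,\fm)$ is an $\RCD(1,\infty)$-space with $\fm(X)=1$.
Polarization gives a Dirichlet form $\cE(f,g)=\int_X \langle \nabla f,\nabla g \rangle \,d\fm$,
for which the usual chain and Leibniz rules hold.
Its generator is the Laplacian $\Delta$, and $\sH_t=\e^{t\Delta}$ is the heat semigroup.
By the spectral gap, $\sH_t f \to \int_X f \,d\fm$ in $L^2(X)$ as $t \to \infty$.
Since $\sH_t$ is an $L^1$-contraction, the same convergence holds in $L^1(X)$ for all $f \in L^1(X)$.

We use the following three facts.
For (a) and (b), see \cite[\S 6]{AGS2}, especially Theorems~6.1 and 6.2.
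The inequality (c) is due to Wang \cite{Wa} on manifolds;
for $\RCD$-spaces see \cite[\S 4.2]{AGS3} or \cite[Proposition~4.1]{LiH}.

\begin{enumerate}[(a)]
\item (\emph{Heat kernel})
There are measures $\sH_t\delta_x \in \cP^2(X)$, defined for all $x \in X$ and $t>0$, such that
\[ \sH_t f(x)=\int_X f \,d[\sH_t\delta_x] \]
is a representative of $\sH_t f$ for each $f \in L^2(X)$.
We always use this representative.
If $f$ is Lipschitz, then $\Lip(\sH_t f) \le \e^{-t}\Lip(f)$,
and $\sH_t f(x) \to f(x)$ as $t \downarrow 0$ for every $x$.

\item (\emph{Gradient estimate and Sobolev-to-Lipschitz property})
Every $f \in W^{1,2}(X)$ satisfies
$|\nabla \sH_t f|^2 \le \e^{-2t}\sH_t(|\nabla f|^2)$ almost everywhere.
If $|\nabla f| \le 1$ almost everywhere, then $f$ has a $1$-Lipschitz representative.

\item (\emph{Log-Harnack inequality})
For every bounded Borel function $f$, $t>0$ and $x,z \in X$,
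\begin{equation}\label{eq:Har}
\sH_t f(z) \le \log \sH_t(\e^f)(x)+\frac{d^2(x,z)}{2(\e^{2t}-1)}.
\end{equation}
\end{enumerate}

We also need the standard Gaussian concentration of the heat kernel.
We include its proof by the usual semigroup interpolation (see \cite[Chapter~5]{BGL}).

\begin{lemma}[Concentration of the heat kernel]\label{lm:conc}
For every Lipschitz function $f$, $t>0$ and $x \in X$,
\begin{equation}\label{eq:conc}
\log \sH_t(\e^f)(x) \le \sH_t f(x)+\frac{1-\e^{-2t}}{2}\Lip(f)^2.
\end{equation}
Moreover, \eqref{eq:Har} holds for all Lipschitz functions.
\end{lemma}

\begin{proof}
Let $f$ be bounded and Lipschitz, and let $\phi \in L^{\infty}(X)$ be nonnegative.
For $s \in [0,t]$, put $f_s:=\sH_{t-s}f$, $\phi_s:=\sH_s\phi$
and $I(s):=\int_X \phi_s \e^{f_s} \,d\fm$.
The curves $f_s$ and $\phi_s$ are uniformly bounded,
and as curves in $L^2(X)$ they are continuous on $[0,t]$ and $C^1$ on $(0,t)$.
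Thus $I$ is continuous on $[0,t]$, and on $(0,t)$ we have by (a)
\begin{align*}
I'(s) &=-\cE(\phi_s,\e^{f_s})+\cE(\phi_s\e^{f_s},f_s)
 =\int_X \phi_s \e^{f_s}|\nabla f_s|^2 \,d\fm \\
&\le \e^{-2(t-s)}\Lip(f)^2 I(s).
\end{align*}
Integrating in $s$ gives
\[ \int_X \phi\, \sH_t(\e^f) \,d\fm
 \le \exp\bigg( \frac{1-\e^{-2t}}{2}\Lip(f)^2 \bigg) \int_X \phi\, \e^{\sH_t f} \,d\fm. \]
Hence \eqref{eq:conc} holds almost everywhere,
and then everywhere because both sides are continuous.

For unbounded $f$, apply \eqref{eq:Har} and \eqref{eq:conc} to $f_n:=(-n) \vee (f \wedge n)$.
We have $\sH_t f_n \to \sH_t f$ pointwise by dominated convergence.
We also have $\sH_t(\e^{f_n}) \to \sH_t(\e^f)$ pointwise,
by monotone convergence on $\{f \ge 0\}$ and bounded convergence on $\{f<0\}$.
\end{proof}

\section{First step: Translations from optimal transport}\label{sc:trans}

Assume that $\lambda_1=\cdots=\lambda_k=1$.
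Choose $L^2$-orthonormal functions $u_1,\ldots,u_k$ with $\Delta u_i=-u_i$,
and set $u:=(u_1,\ldots,u_k)$.
We denote by $\gamma_k$ the standard Gaussian probability measure on $\R^k$.

\begin{proposition}[Properties of $u$]\label{pr:u}
The map $u:X \lra \R^k$ has a $1$-Lipschitz representative.
It satisfies $\sH_t u=\e^{-t}u$ everywhere, and $u_*\fm=\gamma_k$.
\end{proposition}

\begin{proof}
Let $a \in \R^k$ be a unit vector and put $v:=a \cdot u$.
Then $\sH_t v=\e^{-t}v$ almost everywhere and $\int_X |\nabla v|^2 \,d\fm=\int_X v^2 \,d\fm=1$.
The gradient estimate reads $|\nabla v|^2 \le \sH_t(|\nabla v|^2)$,
and letting $t \to \infty$ yields $|\nabla v|^2 \le 1$.
As the integral is $1$, we obtain $|\nabla v|=1$ almost everywhere.

By (b), we may take each $u_i$ to be continuous,
and then every $v$ as above is $1$-Lipschitz since $\fm$ has full support.
Hence $u$ is $1$-Lipschitz, and $\sH_t u=\e^{-t}u$ holds everywhere by continuity.
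Finally, $\chi(s):=\int_X \e^{isv} \,d\fm$ satisfies
\[ \chi'(s)=-i\int_X \e^{isv}\Delta v \,d\fm
 =-s\int_X \e^{isv}|\nabla v|^2 \,d\fm=-s\chi(s). \]
Thus $\chi(s)=\e^{-s^2/2}$ for every unit vector $a$, which means that $u_*\fm=\gamma_k$.
\end{proof}

For $x,z \in X$ and $a \in \R^k$, define
\begin{align}
Q(x,z) &:=d^2(x,z)-|u(z)-u(x)|^2, \nonumber\\
c_a(x,z) &:=d^2(x,z)-2a \cdot \big( u(z)-u(x) \big)+|a|^2 \nonumber\\
&\phantom{:}=Q(x,z)+|u(z)-u(x)-a|^2. \label{eq:c}
\end{align}
Both functions are continuous and nonnegative, and $Q$ is symmetric.
Observe that $c_a(x,x')=0$ if and only if $Q(x,x')=0$ and $u(x')=u(x)+a$.
One should think of such a point $x'$ as the translate of $x$ by $a$.

\begin{proposition}[Almost every point has a translate]\label{pr:coupling}
For each $a \in \R^k$, there is a coupling $q_a$ of $\fm$ and
$\fm_a:=\e^{a \cdot u-|a|^2/2}\fm$ which is concentrated on $\{c_a=0\}$.
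\end{proposition}

\begin{proof}
Since $u_*\fm=\gamma_k$, the measure $\fm_a$ is a probability measure, and
\[ \int_X u \,d\fm=0, \qquad \int_X u \,d\fm_a=a, \qquad \Ent_{\fm}(\fm_a)=\frac{|a|^2}{2}. \]
Its density is in $L^2(X)$ and $\fm$ has finite fourth moment, so $\fm_a \in \cP^2(X)$.
For an optimal coupling $q_a$ of $\fm$ and $\fm_a$, Talagrand's inequality \eqref{eq:Tal} gives
\[ \int_{X \times X} c_a \,dq_a=W_2^2(\fm,\fm_a)-2|a|^2+|a|^2 \le 0. \]
The claim follows because $c_a \ge 0$.
\end{proof}

\section{Second step: Equality in the log-Harnack inequality}\label{sc:heat}

The following theorem is the core of the proof.

\begin{theorem}[Translations preserve $Q$]\label{th:key}
If $Q(x,x')=0$, then $Q(x',z)=Q(x,z)$ for all $z \in X$.
\end{theorem}

\begin{proof}
Put $a:=u(x')-u(x)$, so that $c_a(x,x')=0$.
Fix $t>0$, write $\tau:=\e^{2t}-1$, and define
\[ g:=\frac{1}{\tau}\bigg( \e^t a \cdot u-a \cdot u(x)-\frac{|a|^2}{2} \bigg),
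 \qquad \nu:=\e^g\, \sH_t\delta_x. \]
By Proposition~\ref{pr:u}, we have $\Lip(g) \le \e^t|a|/\tau$ and
\begin{equation}\label{eq:Hg}
\sH_t g(z)=\frac{2a \cdot (u(z)-u(x))-|a|^2}{2\tau}=\frac{d^2(x,z)-c_a(x,z)}{2\tau}.
\end{equation}
Since $1-\e^{-2t}=\e^{-2t}\tau$, the concentration inequality \eqref{eq:conc} for $g$ shows that
\[ \log\nu(X) \le -\frac{|a|^2}{2\tau}+\frac{\e^{-2t}\tau}{2} \cdot \frac{\e^{2t}|a|^2}{\tau^2}=0. \]
Next, for any Lipschitz function $f$,
we apply the log-Harnack inequality \eqref{eq:Har} to $f+g$ and subtract \eqref{eq:Hg}.
This gives
\begin{equation}\label{eq:tilt}
\sH_t f(z) \le \log\int_X \e^f \,d\nu+\frac{c_a(x,z)}{2\tau}
 \qquad \text{for all}\ z \in X.
\end{equation}

We first use \eqref{eq:tilt} at $z=x'$, where the last term vanishes.
Taking $f=0$ gives $\nu(X) \ge 1$, so $\nu$ is a probability measure.
For bounded Lipschitz $f$, the smooth function
\[ \R \ni \ve \,\longmapsto\, \log\int_X \e^{\ve f} \,d\nu-\ve\,\sH_t f(x') \]
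is then nonnegative and vanishes at $\ve=0$.
Its derivative at $0$ is therefore zero, that is, $\int_X f \,d\nu=\sH_t f(x')$.
We conclude that
\[ \nu=\sH_t\delta_{x'}. \]

Now let $z$ be arbitrary.
We apply \eqref{eq:tilt} to $f/\tau$, multiply by $\tau$, and use \eqref{eq:conc} at the point $x'$:
\[ \sH_t f(z) \le \tau\log\sH_t(\e^{f/\tau})(x')+\frac{c_a(x,z)}{2}
 \le \sH_t f(x')+\frac{\e^{-2t}\Lip(f)^2+c_a(x,z)}{2}. \]
This holds for every $t>0$, and letting $t \downarrow 0$ yields
\[ f(z)-f(x') \le \frac{\Lip(f)^2+c_a(x,z)}{2}. \]
Choose $f=r\,d(x',\cdot)$ with $r:=d(x',z)$.
Then $r^2 \le c_a(x,z)$, which by \eqref{eq:c} means that
\[ d^2(x',z) \le Q(x,z)+|u(z)-u(x')|^2. \]
Hence $Q(x',z) \le Q(x,z)$.
Exchanging $x$ and $x'$ gives the reverse inequality.
\end{proof}

\section{Third step: Splitting of the distance and the measure}\label{sc:isom}

Applying Theorem~\ref{th:key} in each variable, we find that
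\begin{equation}\label{eq:QQ}
Q(x,x')=Q(z,z')=0 \quad \Longrightarrow \quad Q(x',z')=Q(x,z).
\end{equation}

\begin{lemma}[Every point has a translate]\label{lm:F}
For all $a \in \R^k$ and $x \in X$,
there is a unique point $F_a(x) \in X$ with $c_a(x,F_a(x))=0$.
\end{lemma}

\begin{proof}
If $c_a(x,x')=c_a(z,z')=0$, then $u(x')-u(z')=u(x)-u(z)$,
and hence $d(x',z')=d(x,z)$ by \eqref{eq:QQ}.
Thus the closed set $\{c_a=0\}$ is the graph of a distance-preserving map $F_a:A \lra X$
for some $A \subset X$.
The set $A$ is closed, because $X$ is complete and $F_a$ maps Cauchy sequences to Cauchy sequences.
Proposition~\ref{pr:coupling} shows that $\fm(A)=1$.
Since $\fm$ has full support, $A=X$.
\end{proof}

We now set $Y:=u^{-1}(0)$ and $d_Y:=d|_{Y \times Y}$, and define
\begin{align*}
\Pi &:X \ni x \,\longmapsto\, F_{-u(x)}(x) \in Y, \\
\Phi &:X \ni x \,\longmapsto\, \big( \Pi(x),u(x) \big) \in Y \times \R^k.
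\end{align*}
Note that $Q(x,\Pi(x))=0$, and that $\Pi$ is the identity on $Y$.

\begin{theorem}[Isometric splitting]\label{th:isom}
The map $\Phi$ is an isometry onto the $L^2$-product $Y \times \R^k$.
\end{theorem}

\begin{proof}
We have $Q=d_Y^2$ on $Y \times Y$, so \eqref{eq:QQ} gives
\begin{equation}\label{eq:Pyth}
d_Y^2\big( \Pi(x),\Pi(z) \big)=Q(x,z)=d^2(x,z)-|u(x)-u(z)|^2.
\end{equation}
Thus $\Phi$ preserves distances.
Given $(y,a) \in Y \times \R^k$, the point $x:=F_a(y)$ satisfies $u(x)=a$ and $Q(x,y)=0$.
Then $\Pi(x)=y$ by \eqref{eq:Pyth}, so $\Phi$ is surjective.
\end{proof}

\begin{proposition}[Splitting of the measure]\label{pr:meas}
With $\fm_Y:=\Pi_*\fm$, we have $\Phi_*\fm=\fm_Y \times \gamma_k$.
\end{proposition}

\begin{proof}
By \eqref{eq:Pyth}, the coupling $q_a$ of Proposition~\ref{pr:coupling}
is concentrated on pairs $(x,x')$ with $\Pi(x)=\Pi(x')$.
Hence $\Pi_*\fm_a=\fm_Y$.
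In other words, for every Borel set $B \subset Y$,
\[ \int_{\Pi^{-1}(B)} \e^{a \cdot u} \,d\fm=\fm_Y(B)\,\e^{|a|^2/2}
 \qquad \text{for all}\ a \in \R^k. \]
By the uniqueness of the Laplace transform, $u_*(\fm|_{\Pi^{-1}(B)})=\fm_Y(B)\gamma_k$.
\end{proof}

\section{Final step and some remarks}\label{sc:final}

It remains to check that the curvature condition passes to the factor $Y$.
This is routine, and the idea of lifting measures and functions from $Y$ to $X$
is the same as in \cite{Gi} and \cite[\S 5]{GKKO}.
We identify $X$ with $Y \times \R^k$ by $\Phi$.

\begin{lemma}[Curvature of the factor]\label{lm:Y}
The space $(Y,d_Y,\fm_Y)$ satisfies $\RCD(1,\infty)$.
\end{lemma}

\begin{proof}
Since $\Pi$ is a $1$-Lipschitz retraction onto the closed set $Y$,
the space $Y$ is complete, separable and geodesic, and $\fm_Y$ has full support.

Given $\mu_0,\mu_1 \in \cP^2(Y)$, put $\hat{\mu}_j:=\mu_j \times \gamma_k$ for $j=0,1$.
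Then $W_2(\hat{\mu}_0,\hat{\mu}_1)=W_2(\mu_0,\mu_1)$ and
$\Ent_{\fm}(\hat{\mu}_j)=\Ent_{\fm_Y}(\mu_j)$.
Take a geodesic $(\hat{\mu}_t)_{t \in [0,1]}$ satisfying \eqref{eq:CD},
and set $\mu_t:=\Pi_*\hat{\mu}_t$.
The map $\Pi_*$ does not increase $W_2$, so $(\mu_t)_{t \in [0,1]}$ is a geodesic.
By Jensen's inequality, $\Ent_{\fm_Y}(\mu_t) \le \Ent_{\fm}(\hat{\mu}_t)$.
Thus $(\mu_t)_{t \in [0,1]}$ satisfies \eqref{eq:CD}, and $Y$ is a $\CD(1,\infty)$-space.

The parallelogram law for $\Ch_Y$ follows once we show that
\[ \Ch_Y(f)=\Ch_X(f \circ \Pi) \qquad \text{for all}\ f \in L^2(Y). \]
The inequality ``$\ge$'' holds because
$|\nabla^L(h \circ \Pi)| \le |\nabla^L h| \circ \Pi$ for Lipschitz functions $h$ on $Y$.
Conversely, take Lipschitz functions $h_n \to f \circ \Pi$ in $L^2(X)$ such that
$\frac{1}{2}\int_X |\nabla^L h_n|^2 \,d\fm \to \Ch_X(f \circ \Pi)$.
By Fubini's theorem, after passing to a subsequence,
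$h_n(\cdot,b) \to f$ in $L^2(Y)$ for $\gamma_k$-almost every $b \in \R^k$.
The slope of $h_n(\cdot,b)$ in $Y$ is at most the slope of $h_n$ in $X$.
Hence, for such $b$,
\[ \Ch_Y(f) \le \liminf_{n \to \infty}\frac{1}{2}\int_Y |\nabla^L h_n|^2(y,b) \,\fm_Y(dy). \]
Integrating with respect to $\gamma_k$ and using Fatou's lemma, we obtain ``$\le$''.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
For $K=1$ and $\fm(X)=1$, Theorem~\ref{th:isom}, Proposition~\ref{pr:meas} and Lemma~\ref{lm:Y}
give the splitting with the factor $(\R^k,|\cdot|,\gamma_k)$.
In general, apply them to $(X,\sqrt{K}d,\fm(X)^{-1}\fm)$ to obtain $\Pi$, $u$ and $(Y,d_Y,\fm_Y)$.
Then the map $(\Pi,K^{-1/2}u)$ and the $\RCD(K,\infty)$-space
\[ \big( Y,\ K^{-1/2}d_Y,\ \fm(X)(K/2\pi)^{k/2}\,\fm_Y \big) \]
satisfy (i) and (ii).
\end{proof}

\begin{remark}\label{rm:final}
(1)
Theorem~\ref{th:key} can be rewritten as $d^2(F_a(x),z)=c_a(x,z)$.
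For $k=1$, differentiating this identity gives
\[ \frac{d}{dt}\frac{d^2(F_{-t}(x),z)}{2}=u(z)-u\big( F_{-t}(x) \big). \]
This is the evolution variational equality that is reached in \cite[\S 4.2]{GKKO}
by means of the regular Lagrangian flow of $-\nabla u$.
Thus $(F_{-t})_{t \in \R}$ is the flow of that paper.
Here its integrated form is proved directly, with no reference to a flow.

(2)
Local compactness and the doubling condition play no role.
The translates are obtained from an optimal coupling and the completeness of $X$,
and Theorem~\ref{th:key} uses only inequalities that hold at every point.
The assumption that $X$ is geodesic serves only to show that $Y$ is geodesic.

(3)
The linearity of the heat flow is essential in Section~\ref{sc:heat},
where we multiply the measure $\sH_t\delta_x$ by a density
and write $\sH_t(f+g)=\sH_t f+\sH_t g$.
The argument therefore does not address the question,
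raised in \cite[\S 6]{GKKO}, of rigidity for general $\CD(K,\infty)$-spaces.
\end{remark}

\end{document}
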